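\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\slack}{slack}

\title{Monotone Circuits for Supersymmetric Schur Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fomin, Grigoriev, and Koshevoy showed that supersymmetric Schur polynomials can be computed with polynomially many additions, multiplications, and divisions.
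We prove that the divisions are necessary.
For an explicit partition inside the $n\times n$ square, every monotone circuit computing the supersymmetric Schur polynomial in $n+n$ variables has at least $n^{\sqrt{\log n}/(\log\log n)^2}$ gates, even if arbitrary positive real constants are allowed.
A superpolynomial lower bound for double Schur polynomials follows.
The hardness lies in the coefficients, since a polynomial with the same monomials has a monotone circuit of size $\mathcal{O}(n^2)$.
The corresponding question for ordinary Schur polynomials remains open.
\end{abstract}

\section{Introduction}

\emph{Monotone circuits} are arithmetic circuits that build a polynomial from variables and positive constants by additions and multiplications.
They model dynamic programs for weighted counting, and they are attractive in numerical computation because no cancellation occurs on positive inputs~\cite{DK06}.
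The latter advantage survives if division is allowed as well, which gives the model of \emph{subtraction-free circuits}~\cite{FGK16}.

Schur polynomials and their relatives are a natural test case for these models.
Their determinantal formulas are short but involve signs, while their tableau formulas are positive but exponentially long.
Koev~\cite{Koev07} found subtraction-free circuits of polynomial size for Schur polynomials, and Fomin, Grigoriev, and Koshevoy~\cite{FGK16} extended this to the skew, double, and supersymmetric versions.
All of these circuits use division.
Whether Schur polynomials can be computed efficiently without it is Problem~3.2 in~\cite{FGK16}, restated in~\cite{FGNS18}.
The authors of~\cite{FGK16} expect a negative answer.
They also point out the obstacle: classical monotone lower bounds only look at which monomials occur, and for Schur polynomials this set is simple.

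This paper concerns the \emph{supersymmetric Schur polynomials}, also called hook Schur polynomials,
\[
s_\lambda(x\,|\,y)=\sum_{\mu\subseteq\lambda}s_\mu(x)\,s_{\lambda'/\mu'}(y).
\]
They are the characters of the irreducible covariant tensor representations of the general linear Lie superalgebras~\cite{BR87}.

\subsection{Our Contributions}
We state the lower bound, outline its proof, and then turn to double Schur polynomials.

\paragraph{Lower Bounds on the Size of Monotone Circuits.}
The supersymmetric version of the problem of Fomin, Grigoriev, and Koshevoy reads as follows.
\begin{center}
\emph{Does $s_\lambda(x\,|\,y)$ have monotone circuits of size polynomial in $|\lambda|$ and the number of variables?}
\end{center}
Our main result is that it does not.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every sufficiently large $n$ there is an explicit partition $\lambda$ inside the $n\times n$ square such that every monotone circuit computing $s_\lambda(x_1,\dots,x_n\,|\,y_1,\dots,y_n)$ has size at least
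\[
n^{\sqrt{\log n}/(\log\log n)^2}.
\]
\end{restatable}

The partition is obtained from a square by omitting $\mathc{O}(\log^2 n)$ equally spaced diagonal hooks.
We know of no earlier superpolynomial lower bound for this family.
The theorem does not resolve the problem for ordinary Schur polynomials, because our proof needs both alphabets.
It does have to overcome the same obstacle.

\begin{restatable}{proposition}{supportprop}\label{prop:support}
For every $\lambda$ inside the $n\times n$ square, some polynomial with the same monomials as $s_\lambda(x_1,\dots,x_n\,|\,y_1,\dots,y_n)$ has a monotone circuit of size $\mathcal{O}(n^2)$.
\end{restatable}

\paragraph{Proof Techniques.}
Monotonicity enters only through the fact that the Minkowski sum of the exponents of a gate and those of its context lies in the Newton polytope of the output.
This is the rectangle viewpoint of~\cite{JS82,Jukna16}.
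As in Hertrich and Stargalla~\cite{HS26}, we use the linear constraints of the polytope to pin down block sums in each summand.
Our polytope has a face with many hypersimplices as factors, half of them in $x$ and half in $y$.
We show that near a random subface, each gate divides only a few of these hypersimplices with its context.
In all others, one of the two summands is almost a point.

We then substitute complex numbers, keeping one variable for each hypersimplex.
For any prescribed pairing of the $x$-hypersimplices with the $y$-hypersimplices, the constants can be chosen so that the coefficients near the subface form a product of large identity matrices, one for each pair.
The pairing is chosen after the circuit, so that the circuit has to separate many pairs.

The contradiction comes from OpenAI's Euclidean pricing theorem for tensors~\cite{OAI26}, which we use as a black box in the form stated by Raz~\cite{Raz26}.
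The method of bounding a price by a network of wires with movable auxiliary points is also due to these works.
One difficulty remains.
Every factor of a product computed by the circuit may depend on every variable, so there is no set-multilinear structure to exploit.
We deal with this by replacing each polynomial with a truncated multiplication operator, in the spirit of shifted partial derivatives~\cite{Kayal12}.
The unwanted dependence can then be carried by labels shared among all auxiliary points, and moving those points changes the price of such a label only to second order.

\paragraph{Implications on Double Schur Polynomials.}
The \emph{double Schur polynomial} of shape $\lambda$ in $x_1,\dots,x_k$ is
\[
\sum_T\prod_{(i,j)\in\lambda}\bigl(x_{T(i,j)}+y_{T(i,j)+j-i}\bigr),
\]
where $T$ ranges over the semistandard tableaux of shape $\lambda$ with entries in $\{1,\dots,k\}$.
It has subtraction-free circuits of size $\mathcal{O}((k+\lambda_1)^3)$~\cite{FGK16}.

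\begin{restatable}{corollary}{doublecor}\label{cor:double}
For $\lambda$ as in Theorem~\ref{thm:main}, every monotone circuit computing the double Schur polynomial of shape $\lambda$ in $x_1,\dots,x_{3n}$ has size at least $n^{\sqrt{\log n}/(\log\log n)^2}$.
\end{restatable}

\subsection{Further Related Work}
The classical monotone lower bounds of Schnorr~\cite{Schnorr76}, Valiant~\cite{Valiant80}, and Jerrum and Snir~\cite{JS82} depend only on the support.
Bounds that use the coefficients were obtained for other polynomials in~\cite{Yehudayoff19,CDM21}.
Hrube\v{s}~\cite{Hrubes20} showed that monotone bounds which detect arbitrarily small changes of the coefficients can imply bounds for general circuits.

For ordinary Schur polynomials in $k$ variables, Demmel and Koev~\cite{DK06} gave monotone circuits of size $k\cdot 2^{\mathcal{O}(\sqrt{|\lambda|})}$, and Fomin, Grigoriev, Nogneng, and Schost~\cite{FGNS18} gave circuits of size $\mathcal{O}(\log\lambda_1)$ for fixed $k$.
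Tropical Schur and skew Schur polynomials have small circuits by work of Grigoriev and Koshevoy~\cite{GK16} and of Woo and Yong~\cite{WY17}.
Prescribing the elementary symmetric polynomials of the inputs in order to embed a problem in a symmetric polynomial is a technique of~\cite{BJ19,CKL19}.

The pricing theorem was introduced to prove lower bounds for general arithmetic circuits, and Raz~\cite{Raz26} applied it to a product of identity matrices to obtain exponential bounds for non-commutative circuits.
Neither result applies directly to our polynomials, which are commutative and have small general circuits.
Random pairings of variables were used for multilinear lower bounds in~\cite{DMPY12}.

\subsection{Outlook}
The main open problem is still the case of ordinary Schur polynomials.
In our proof, isolated columns of $\lambda$ give hypersimplices in $x$, isolated rows give hypersimplices in $y$, and each identity matrix joins a column to a row.
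Without $y$, only the columns are available.
They are single rows of the dual Jacobi--Trudi determinant, and once all other rows are fixed, $t$ such rows have rank at most $2^t$ across every cut.
This is too little for our argument.

We also do not know whether some supersymmetric Schur polynomials need monotone circuits of size $2^{n^{\Omega(1)}}$.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\log$ has base two.
For a vector $\mu$ and a set $S$ of coordinates, $\mu(S)$ is the sum of the entries in $S$, and $\one_S$ is the indicator vector of $S$.
The set of exponent vectors of a polynomial $f$ is $\supp f$.
The $k$-th elementary symmetric polynomial is $e_k$.

\paragraph{Monotone Circuits.}
The input gates of a monotone circuit hold variables or positive real numbers.
Every other gate adds or multiplies its two children, and every gate has a path to the output.
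The \emph{size} is the number of gates.
We identify a gate with the polynomial it computes.
Setting variables to zero does not increase the size needed for a polynomial, provided the result is nonzero.

For a gate $g$ let $A_g=\supp g$.
The \emph{context} $B_g$ is defined from the output downwards.
The output has context $\{0\}$.
For any other gate, $B_g$ is the union of $B_h$ over its parents $h=g+g'$ and of the Minkowski sums $B_h+A_{g'}$ over its parents $h=g\cdot g'$.
Since nothing cancels, a circuit for $f$ satisfies
\begin{equation}\label{eq:rectangle}
A_g+B_g\subseteq\supp f\qquad\text{for every gate }g.
\end{equation}

\paragraph{Supersymmetric Schur Polynomials.}
The polynomial $s_\lambda(x\,|\,y)$ is symmetric in $x$ and in $y$, and setting a variable to zero amounts to omitting it.
If $S$ consists of $i$ of the $x$-variables and $j$ of the $y$-variables, let $\rho(S)$ be the number of cells of $\lambda$ lying in the first $i$ rows or the first $j$ columns.
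Then
\begin{equation}\label{eq:hook}
\mu(S)\le\rho(S)\qquad\text{for every }\mu\in\supp s_\lambda(x\,|\,y).
\end{equation}
Indeed, by the branching rule, $s_\lambda$ is the sum over $\nu\subseteq\lambda$ of $s_\nu$ in the variables $S$ times $s_{\lambda/\nu}$ in the other variables, and the first factor vanishes unless $\nu_{i+1}\le j$~\cite{BR87}.

We need the following formula, stated for alphabets of equal size.

\begin{theorem}[Moens and Van der Jeugt~\cite{MV03}]\label{thm:MV}
Let $x$ and $y$ have $n$ variables each, and let $\lambda=(a_1,\dots,a_m\,|\,b_1,\dots,b_m)$ in Frobenius notation with $m\le n$, so that $a_l=\lambda_l-l$ and $b_l=\lambda'_l-l$. Then
\[
s_\lambda(x\,|\,y)=\pm\frac{\prod_{i,j}(x_i+y_j)}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}
\det\begin{pmatrix}
\bigl(\frac1{x_i+y_j}\bigr)_{i,j\in[n]} & \bigl(x_i^{a_l}\bigr)_{i\in[n],\,l\in[m]}\\[4pt]
\bigl(y_j^{b_l}\bigr)_{l\in[m],\,j\in[n]} & 0
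\end{pmatrix}.
\]
\end{theorem}

\paragraph{Euclidean Prices.}
A \emph{placed tensor} is a complex tensor each of whose indices is assigned a point of a Euclidean space.
Several indices may occupy the same point.
A \emph{restriction} applies, at each point, a linear map to the joint index located there.
Applying a linear functional removes the point.
The normalized mean width of a finite nonempty set $S$ of points is
\[
\delta(S)=\sqrt{2\pi}\;\mathbb{E}\max_{z\in S}\langle \mathbf g,z\rangle,
\]
where $\mathbf g$ is a standard Gaussian vector.
In particular, $\delta(\{z,z'\})=\|z-z'\|$.
A \emph{shared label} of dimension $m$ on $S$ has one index in $[m]$ at each point of $S$, with entry $1$ if all indices agree and $0$ otherwise.
A shared label on $\{z,z'\}$ is a \emph{wire}.

\begin{theorem}[OpenAI~\cite{OAI26}; see {\cite[Theorems 1 and 2]{Raz26}}]\label{thm:price}
For every finite-dimensional Euclidean space, there is a function $H$ from placed tensors to $\R_{\ge0}\cup\{-\infty\}$ with the following properties.
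\begin{enumerate}
\item[(i)] $H(T\otimes T')=H(T)+H(T')$.
\item[(ii)] Restrictions do not increase $H$.
\item[(iii)] A shared label of dimension $m$ on $S$ has price $\delta(S)\log m$.
\item[(iv)] If $T_1,\dots,T_m$ have the same format and placement, occupying the set $S$, then $H(T_1+\dots+T_m)\le\max_jH(T_j)+\delta(S)\log m$.
\end{enumerate}
\end{theorem}

\section{A General Lower Bound Strategy}\label{sec:general}

This section contains the part of the proof that is independent of Schur polynomials.
From now on, $q$ is a sufficiently large integer, and asymptotic notation refers to $q\to\infty$.
We fix $\Lambda=q^2$, $R=q^3$, $N=q^4$, and
\[
t=\lceil\log^2q\rceil,\qquad
s=2^{200(\log q)^{3/2}/(\log\log q)^2},\qquad
p=\Bigl\lceil\frac{4\log s}{\log q}\Bigr\rceil,\qquad
\ell=\Bigl\lfloor\frac{\log q}{(\log\log q)^3}\Bigr\rfloor.
\]
These parameters satisfy
\begin{equation}\label{eq:parameters}
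p=o(\ell),\qquad \ell=o(t),\qquad \log s=o(t),\qquad \log s=o(\sqrt\ell\,\log q).
\end{equation}

\paragraph{Markers.}
Let $U_1,\dots,U_{2t}$ be disjoint sets of variables.
A set of exponent vectors is \emph{wide} in $i\in[2t]$ if it contains $a,a'$ with $|a(U_i)-a'(U_i)|>\Lambda$.
For a gate $g$, let $I(g)$ be the set of indices in which $A_g$ is wide.
Let $\Sh(g)\subseteq I(g)$ be the set of \emph{shared} indices, in which $B_g$ is wide as well.

A \emph{marking substitution} replaces each variable in $U_i$ by a complex multiple of a new variable $u_i$, and each other variable by a complex number.
A \emph{pairing} is a bijection $\sigma:[t]\to[2t]\setminus[t]$.
We call $a$ and $\sigma(a)$ \emph{partners}, and a set \emph{separates} the pair if it contains exactly one of them.
A \emph{$\sigma$-product} is a polynomial of the form
\[
\prod_{a=1}^t\sum_{\alpha=1}^q\pm\,(u_au_{\sigma(a)})^{\alpha N}
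\]
with arbitrary signs.

\begin{theorem}\label{thm:general}
No monotone circuit of size at most $s$ and degree at most $q^{44}$ has both of the following properties.
\begin{enumerate}
\item[(a)] Every gate $g$ satisfies $|\Sh(g)|\le p$.
\item[(b)] For every pairing $\sigma$, some marking substitution turns the output into a Laurent monomial $u^\kappa$ times a $\sigma$-product.
\end{enumerate}
\end{theorem}

For the rest of the section, suppose that $\Psi$ is such a circuit.
By (b), the support of its output is wide in every index.

\paragraph{Pieces.}
A \emph{piece} is a pair $(G,J)$, where $J\subseteq[2t]$ has at most $2\ell$ elements and $G$ is a Laurent polynomial in $u$ whose exponents have absolute value at most $\Lambda$ in the variables outside $J$, and at most $q^{45}$ in the variables in $J$.
The next lemma adapts the depth reduction of Valiant, Skyum, Berkowitz, and Rackoff~\cite{VSBR83}, with $|I(g)|$ in place of the degree.

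\begin{lemma}[Decomposition Lemma]\label{lem:decomposition}
There is a family $\mathcal I$ of $s^{\mathcal{O}(1)}$ subsets of $[2t]$, each of size between $t/4$ and $t$, with the following property.
For every pairing $\sigma$ there is a list of $s^{\mathcal{O}(1)}$ pieces such that the $\sigma$-product in (b) is a sum of products $G_1\cdots G_m$, where the $(G_j,J_j)$ are from the list and
\begin{enumerate}
\item[(D1)] $m\le30t/\ell$;
\item[(D2)] the sets $J_j$ cover $[2t]$, and $\sum_j|J_j|\le2t+24pt/\ell$;
\item[(D3)] the union of some of the sets $J_j$ belongs to $\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of a gate contains a translate of the support of each child.
Hence $I(c)\subseteq I(g)$ whenever $c$ lies below $g$.
If $c$ and $\bar c$ are the children of a product gate, then $B_c$ contains a translate of $A_{\bar c}$, so
\begin{equation}\label{eq:siblings}
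I(c)\cap I(\bar c)\subseteq\Sh(c).
\end{equation}

\textbf{Expanding one gate.}
Let $|I(g)|>\ell$, and call a gate $h$ \emph{high} if $|I(h)|\ge|I(g)|-\ell$.
Input gates are not high.
Starting from $1\cdot g$, rewrite terms $Q\cdot h$ with $h$ high as follows.
If $h$ is a sum, split the term in two, and continue with each child that is high.
If $h$ is a product with a high child, move the other child into $Q$ and continue with the high one.
In all other cases, stop.
Collecting terms gives
\begin{equation}\label{eq:step}
g=\sum_{(h,C)}Q_{g,h,C}\prod_{c\in C}c.
\end{equation}
Here $h$ is high, $C$ lists one child of $h$ if $h$ is a sum and both children if $h$ is a product, and no member of $C$ is high.
There are at most $2s$ terms.
Each $Q=Q_{g,h,C}$ has nonnegative coefficients, and the rewriting preserves the inclusions
\begin{equation}\label{eq:inclusions}
\supp Q+A_h\subseteq A_g,\qquad B_g+\supp Q\subseteq B_h.
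\end{equation}

\textbf{Normalizing.}
Fix $\sigma$, together with the substitution and the vector $\kappa$ from (b).
For every gate choose $a_g\in A_g$ and $b_g\in B_g$, and set
\[
\beta(g)_i=\begin{cases}a_g(U_i)&\text{if }i\notin I(g),\\ \kappa_i-b_g(U_i)&\text{if }i\in I(g).\end{cases}
\]
Let $\hat g$ be $u^{-\beta(g)}$ times the image of $g$ under the substitution.
For the output gate, this is the $\sigma$-product.
If $|I(g)|\le\ell$, then $(\hat g,I(g))$ is a piece.
Otherwise \eqref{eq:step} becomes $\hat g=\sum\hat Q\prod_{c\in C}\hat c$, where every exponent of $u_i$ in $\hat Q$ has the form
\begin{equation}\label{eq:exponent}
\nu(U_i)-\beta(g)_i+\sum_{c\in C}\beta(c)_i\qquad\text{with }\nu\in\supp Q.
\end{equation}
All exponents that occur are $\mathcal{O}(q^{44})$.
Put $E=I(g)\setminus\bigcup_{c\in C}I(c)$.
We control \eqref{eq:exponent} in three cases.
\begin{itemize}
\item Let $i\notin I(g)$.
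Then \eqref{eq:exponent} is the difference of the $U_i$-sums of $\nu+\sum_ca_c$ and $a_g$.
Both vectors lie in $A_g$, so its absolute value is at most $\Lambda$.
\item Let $i\in I(c)\setminus\Sh(c)$ for some $c\in C$.
If $C$ has a second member $\bar c$, then $i\notin I(\bar c)$ by \eqref{eq:siblings}; otherwise read $a_{\bar c}=0$.
Then \eqref{eq:exponent} is the difference of the $U_i$-sums of $b_g+\nu+a_{\bar c}$ and $b_c$.
Both vectors lie in $B_c$, so its absolute value is again at most $\Lambda$.
\item Let $i\in E':=(E\cap I(h))\setminus\Sh(h)$.
By \eqref{eq:inclusions}, $\supp Q$ is not wide in $i$.
Thus \eqref{eq:exponent} varies by at most $\Lambda$ as $\nu$ varies.
\end{itemize}
It follows that $\hat Q$ is the product of a Laurent monomial in the variables of $E'$ and a piece with index set $(E\setminus E')\cup\bigcup_{c\in C}\Sh(c)$.
This set has at most $\ell+3p\le2\ell$ elements because $h$ is high.
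Cut $E'$, in increasing order, into $\lceil|E'|/\ell\rceil$ \emph{chunks} of size at most $\ell$, and factor the monomial accordingly into pieces.
Over all gates and all triples $(g,h,C)$, we obtain $\mathcal{O}(ts^2)$ pieces.

\textbf{Recursing.}
Starting at the output, expand every gate with $|I(g)|>\ell$.
Each resulting product comes from a recursion tree.
We claim that the subtree of an expanded gate $g$ contains at most $4|I(g)|/\ell-3$ expansions.
If no member of $C$ is expanded, this follows from $|I(g)|>\ell$.
If exactly one is, it follows by induction from $|I(c)|<|I(g)|-\ell$.
If two are, it follows from $|I(c)|+|I(\bar c)|\le|I(g)|+p$ and $p\le\ell/4$.
So the whole tree has $e\le8t/\ell-3$ expansions and at most $e+1$ leaves.

By induction, the index sets of the pieces in the subtree of $g$ have union $I(g)$.
Each expansion satisfies $|E|+\sum_{c\in C}|I(c)|\le|I(g)|+p$.
Hence the sets $E$ and the index sets of the leaves have total size at most $2t+pe$.
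The sets $\Sh(c)$ add at most $2pe$, which proves (D2).
The number of pieces is at most $3e+1+(2t+pe)/\ell$, which proves (D1).

Let $\mathcal I$ consist of all sets $I(g)$ and all unions of initial chunks of a set $E'$, as far as their size lies in $[t/4,t]$.
This family does not depend on $\sigma$.
In a recursion tree, descend to a gate $g$ with $|I(g)|>t$ and $|I(c)|\le t$ for all $c\in C$.
If some $|I(c)|\ge t/4$, then $I(c)$ proves (D3).
Otherwise $|E'|\ge t/2-2\ell\ge t/4$, and a union of initial chunks does.
\end{proof}

\begin{lemma}\label{lem:pairing}
There is a pairing $\sigma$ such that every member of $\mathcal I$ separates at least $t/50$ pairs.
\end{lemma}

\begin{proof}
Let $\sigma$ be uniformly random, fix $I\in\mathcal I$, and write $I_1=I\cap[t]$ and $I_2=I\setminus[t]$.
The number of separated pairs is the size of the symmetric difference of $\sigma(I_1)$ and $I_2$.
It can be less than $t/50$ only if $t/9\le|I_1|\le2t/3$.
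In that case $\sigma(I_1)$ is uniform among at least $9^{t/9}\ge2^{0.35t}$ sets, and at most $2^{0.15t}$ sets are within distance $t/50$ of $I_2$.
The failure probability is thus at most $2^{-t/5}$, while $|\mathcal I|=2^{o(t)}$ by \eqref{eq:parameters}.
\end{proof}

Fix this pairing, and let $F$ be the corresponding $\sigma$-product.

\paragraph{From Polynomials to Tensors.}
For $a\in[t]$, let $\xi_a$ be the $a$-th unit vector of $\R^t$, and let $\xi_{\sigma(a)}=-\xi_a$.
For a Laurent polynomial $G$, the tensor $T[G]$ has indices $\alpha_i\in[q]$ and $o_i,\iota_i\in[R]$ for each $i\in[2t]$.
Its entry is the coefficient of
\[
\prod_{i=1}^{2t}u_i^{\alpha_iN+o_i-\iota_i}
\]
in $G$.
We place $\alpha_i$ and $o_i$ at $\xi_i$, and $\iota_i$ at $-\xi_i$.
The map $G\mapsto T[G]$ is linear.

\begin{lemma}\label{lem:target}
We have $H(T[F])=2t\log q+4t\log R$.
\end{lemma}

\begin{proof}
Since $R<N$, an entry is nonzero exactly if $o=\iota$ and $\alpha_a=\alpha_{\sigma(a)}$ for all $a$.
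The signs can be removed by diagonal maps at the points $\xi_a$.
What remains consists, for each $a\in[t]$, of one wire of dimension $q$ and two wires of dimension $R$ between $\xi_a$ and $-\xi_a$.
These points are at distance two.
\end{proof}

Call $(J_1,\dots,J_m)$ the \emph{pattern} of a product in Lemma~\ref{lem:decomposition}, and put $\eta=\ell^{-1}(\log\log q)^{-5/4}$.
Then
\begin{equation}\label{eq:eta}
\eta\log q=\Theta\bigl((\log\log q)^{7/4}\bigr).
\end{equation}

\begin{lemma}\label{lem:pattern}
The sum $P$ of all products with one fixed pattern satisfies
\[
H(T[P])\le2t\log q+4t\log R-\frac{\eta t\log q}{300}.
\]
\end{lemma}

\begin{proof}
Let $J'_0$ be the set of indices lying in at least two of the $J_j$, and let $J'_j=J_j\setminus J'_0$ for $j\ge1$.
By (D2), the sets $J'_0,\dots,J'_m$ partition $[2t]$, and $\sum_j|J_j\cap J'_0|\le48pt/\ell$.
Expand every piece in position $j$ into monomials in the variables of $J_j\cap J'_0$.
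Let $\Gamma_j$ be the set of pairs consisting of a piece and such a monomial.
Then
\[
P=\sum_{\gamma\in\Gamma_1\times\dots\times\Gamma_m}G_{0,\gamma}\prod_{j=1}^mG_{j,\gamma_j}.
\]
Here $G_{0,\gamma}$ involves only the variables of $J'_0$, and the exponents of $G_{j,\gamma_j}$ outside $J'_j$ have absolute value at most $\Lambda$.
By (D1) and $p\log q=\mathcal{O}(\log s)$,
\begin{equation}\label{eq:labels}
\sum_{j=1}^m\log|\Gamma_j|=\mathcal{O}\Bigl(\frac{t\log s}{\ell}\Bigr).
\end{equation}

\textbf{A formula for the entries.}
For a factor $G$ in position $j\ge0$, define $G^\alpha$ by keeping the terms whose $u_i$-exponent is within $2R$ of $\alpha_iN$ for all $i\in J'_j$, and dividing by $\prod_{i\in J'_j}u_i^{\alpha_iN}$.
This depends only on the $\alpha_i$ with $i\in J'_j$.
For such an $i$, all other factors together contribute a $u_i$-exponent of absolute value at most $m\Lambda\le R$.
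So the discarded terms do not affect the entry of $T[P]$ at $(\alpha,o,\iota)$.
This entry is therefore the constant term of $u^{\iota-o}\sum_\gamma G^\alpha_{0,\gamma}\prod_jG^\alpha_{j,\gamma_j}$.
All exponents of this Laurent polynomial have absolute value less than $4R$.
Thus the entry equals
\begin{equation}\label{eq:fourier}
(4R)^{-2t}\sum_\zeta\sum_\gamma\zeta^{\iota-o}\,G^\alpha_{0,\gamma}(\zeta)\prod_{j=1}^mG^\alpha_{j,\gamma_j}(\zeta),
\end{equation}
where each $\zeta_i$ ranges over the $4R$-th roots of unity.

\textbf{A network.}
Let $\pi_j=\sum_{i\in J'_j}\xi_i$ and $z_j=\eta\pi_j$ for $j\ge1$, and let $z_0=0$.
Take the tensor product of
\begin{itemize}
\item a shared label $\zeta_i$ of dimension $4R$ on $S_i=\{\xi_i,-\xi_i,z_0,\dots,z_m\}$ for each $i\in[2t]$;
\item a wire $\alpha_i$ of dimension $q$ between $\xi_i$ and $z_j$ for each $j\ge0$ and $i\in J'_j$;
\item a wire $\gamma_j$ of dimension $|\Gamma_j|$ between $z_0$ and $z_j$ for each $j\ge1$.
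\end{itemize}
The factor in position $j$ of \eqref{eq:fourier} depends only on indices available at $z_j$, so it defines a linear functional there.
If some of the $z_j$ coincide, we apply the product of their functionals.
The factors $\zeta_i^{-o_i}$ and $\zeta_i^{\iota_i}$ define linear maps at $\xi_i$ and $-\xi_i$.
Hence $T[P]$ is a restriction of this network, and Theorem~\ref{thm:price} gives
\begin{equation}\label{eq:network}
H(T[P])\le\sum_{i=1}^{2t}\delta(S_i)\log(4R)+\sum_{j=0}^m\sum_{i\in J'_j}\|\xi_i-z_j\|\log q+\sum_{j=1}^m\|z_j\|\log|\Gamma_j|.
\end{equation}

\textbf{The three sums.}
The number $\|\pi_j\|^2$ counts the elements of $J'_j$ whose partner lies outside $J'_j$.
In particular, $\|z_j\|\le r:=\eta\sqrt{2\ell}$.
By (D3) and Lemma~\ref{lem:pairing}, at least $t/50$ indices lie in some $J_j$ that does not contain their partner.
Since $|J'_0|=o(t)$, we get $\sum_j\|\pi_j\|^2\ge t/100$.
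From $\|\xi_i-z\|\le1-\langle\xi_i,z\rangle+\|z\|^2/2$ and $\eta\ell\le1/2$, we obtain for $j\geq 1$ that
\[
\sum_{i\in J'_j}\|\xi_i-z_j\|\le|J'_j|-\eta\|\pi_j\|^2+\ell\eta^2\|\pi_j\|^2\le|J'_j|-\frac\eta2\|\pi_j\|^2.
\]
So the second sum in \eqref{eq:network} is at most $(2t-\eta t/200)\log q$.

By \eqref{eq:labels} and \eqref{eq:parameters}, the third sum is $\mathcal{O}(\eta t\log s/\sqrt\ell)=o(\eta t\log q)$.

For the first sum, let $X=|\langle\mathbf g,\xi_i\rangle|$.
For every $\theta>0$,
\[
\max_{z\in S_i}\langle\mathbf g,z\rangle\le X+(\theta-X)_++\sum_{j=1}^m\bigl(\langle\mathbf g,z_j\rangle-\theta\bigr)_+.
\]
Taking expectations gives $\delta(S_i)\le2+\theta^2+mr\exp(-\theta^2/(2r^2))$.
With $\theta^2=2r^2\ln(t/r)$, and using $m\le t$ and $r\ge1/t$, this is $2+\mathcal{O}(\eta^2\ell\log t)=2+o(\eta)$.
Therefore the first sum is at most $4t\log R+8t+o(\eta t\log q)$.
The lemma follows, since $t=o(\eta t\log q)$ by \eqref{eq:eta}.
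\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A pattern is specified by $m\le t$ and by at most $3t$ pairs $(i,j)$ with $i\in J_j$.
So there are $2^{\mathcal{O}(t\log t)}$ patterns.
The tensors $T[P]$ sum to $T[F]$ and occupy the points $\xi_1,\dots,\xi_{2t}$, a set of mean width $\mathcal{O}(\sqrt{\log t})$.
Theorem~\ref{thm:price}(iv) and Lemmas~\ref{lem:target} and~\ref{lem:pattern} now yield $\eta t\log q=\mathcal{O}(t(\log t)^{3/2})$.
Since $\log t=\mathcal{O}(\log\log q)$, this contradicts \eqref{eq:eta}.
\end{proof}

\section{Lower Bounds for Supersymmetric Schur Polynomials}\label{sec:schur}

\paragraph{The Shape.}
We keep the parameters of Section~\ref{sec:general} and add
\[
w=tq,\qquad d=6t^2w,\qquad M=(q+1)N,\qquad L=q^{21},\qquad n=2Lt+w.
\]
Note that $d=q^{1+o(1)}$ and $n\le q^{22}$.
For $a\in[t]$ let $k_a=2L(a-1)+L-1$.
Let $\lambda$ be the self-conjugate partition whose Frobenius coordinates are the numbers in $\{0,\dots,n-1\}$ other than $n-1-k_1,\dots,n-1-k_t$.
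Its rows and columns have lengths
\begin{equation}\label{eq:shape}
\lambda_j=\lambda'_j=n-|\{a\in[t]:k_a-a+1<j\}|\qquad\text{for }j\le n-t.
\end{equation}
Let $f=s_\lambda(x_1,\dots,x_n\,|\,y_1,\dots,y_n)$.

\paragraph{Regions and Layers.}
Divide the $x$-variables into \emph{regions} $W_1,\dots,W_t$ of size $2L$ and $w$ \emph{spare} variables.
Divide the $y$-variables likewise into regions $W_{t+1},\dots,W_{2t}$ and $w$ spare variables.
A \emph{layering} partitions each $W_i$ into sets $F_i^+,U_i,V_i,F_i^-$ of sizes $L-M,M,M,L-M$.
The \emph{layers} $F_i^+$, $Z_i=U_i\cup V_i$, and $F_i^-$ get the weights
\[
6t-3i+3,\qquad\omega_i:=6t-3i+2,\qquad6t-3i+1,
\]
and the spare variables get weight zero.
Let $\omega$ be the resulting weight vector, and call $\omega^\top\mu$ the \emph{weight} of an exponent vector $\mu$.
If $S_j$ is the set of variables of weight at least $j$, then $\omega^\top\mu=\sum_{j=1}^{6t}\mu(S_j)$.

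Sort each alphabet by decreasing weight.
For $j\le2Lt$, let $\mu^*$ assign $n-|\{a:k_a<j\}|$ to the $j$-th $x$-variable and $w-|\{a:k_a<j\}|$ to the $j$-th $y$-variable, and let it assign zero to the spare variables.
Put $D=\omega^\top\mu^*$.
When the variables of positive weight are added in decreasing order of weight, $\rho$ increases by $\lambda_j$ at the $j$-th $x$-variable and by $\lambda'_j-(n-w)$ at the $j$-th $y$-variable.
By \eqref{eq:shape}, these increments are at most the entries of $\mu^*$.
Hence
\begin{equation}\label{eq:D}
D\ge\sum_{j=1}^{6t}\rho(S_j).
\end{equation}
Let $f^\circ$ be the sum of the terms of $f$ of weight at least $D-d$.
We will apply Theorem~\ref{thm:general} to a circuit for $f^\circ$, with the sets $U_i$ as markers.

\paragraph{Rectangles.}
We first establish property (a).
Write $W_{\le i}=W_1\cup\dots\cup W_i$ and
\[
\slack(\mu)=\sum_{i=1}^{2t}\bigl(\rho(W_{\le i})-\mu(W_{\le i})\bigr).
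\]
This affine function does not depend on the layering.
By \eqref{eq:hook}, each of its summands is nonnegative on $\supp f$.
Call $\nu\in\Z^{W_i}$ \emph{aligned} if $\sum_{v\in F_i^+}|\nu_v-1|+\sum_{v\in F_i^-}|\nu_v|\le6d$.

\begin{lemma}\label{lem:cube}
For each region $W_i$ there are integers $m_i$ and $L_i$, independent of the layering, such that the following holds for every $\mu\in\supp f$ and $\nu=\mu|_{W_i}-m_i\one_{W_i}$.
The $\ell_1$-distance of $\nu$ from $\{0,1\}^{W_i}$ and the number $|\nu(W_i)-L_i|$ are both at most $\slack(\mu)$.
If $\mu\in\supp f^\circ$, then $\slack(\mu)\le d$ and $\nu$ is aligned.
\end{lemma}

\begin{proof}
For $a\in[t]$, take $m_a=n-a$, $m_{t+a}=w-a$, and $L_a=L_{t+a}=L-a$.
By \eqref{eq:shape}, every $T\subseteq W_i$ satisfies
\[
\rho(W_{\le i-1}\cup T)=\rho(W_{\le i-1})+m_i|T|+\min(|T|,L_i).
\]
Let $\varphi(T)\ge0$ be the slack of $\mu$ in \eqref{eq:hook} for the set $W_{\le i-1}\cup T$.
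Then
\[
\nu(T)=\min(|T|,L_i)+\varphi(\emptyset)-\varphi(T).
\]
This gives $\nu(T)\le|T|+\varphi(\emptyset)$ and $\nu(T)=\nu(W_i)-\nu(W_i\setminus T)\ge-\varphi(W_i)$.
So the total excess of the entries of $\nu$ above one is at most $\varphi(\emptyset)$, and their total deficit below zero is at most $\varphi(W_i)$.
Together with $\nu(W_i)-L_i=\varphi(\emptyset)-\varphi(W_i)$, this proves the first claim.

If $\mu\in\supp f^\circ$, then $\sum_j(\rho(S_j)-\mu(S_j))\le d$ by \eqref{eq:D}.
Hence $\slack(\mu)$, $\varphi(F_i^+)$, and $\varphi(F_i^+\cup Z_i)$ are all at most $d$.
Since $L-M\le L_i\le L+M$, we obtain $\nu(F_i^+)\ge|F_i^+|-d$ and $\nu(F_i^-)\le d$.
With the bounds on excess and deficit, each of the two sums in the definition of alignment is at most $3d$.
\end{proof}

The next lemma says that a Minkowski sum close to a hypersimplex rarely approaches a random face while both of its summands are wide.

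\begin{lemma}\label{lem:region}
Let $W=W_i$, and let $A,B\subseteq\Z^W$ be finite nonempty sets.
Suppose that every $\nu\in A+B$ has $\ell_1$-distance at most $2d$ from $\{0,1\}^W$ and satisfies $|\nu(W)-L_i|\le2d$.
For a uniformly random layering, the probability that $A+B$ contains an aligned vector and both $A$ and $B$ are wide in $i$ is at most $1/q$.
\end{lemma}

\begin{proof}
We omit the index $i$ from the layers, and assume that the probability exceeds $1/q$.
Fix $a_0\in A$, $b_0\in B$, and a nearest $0/1$-vector $c$ to $a_0+b_0$.
Let $\varepsilon=\one_W-2c$; products with $\varepsilon$ are taken entrywise.
For $a\in A$, let $\Delta_a$ be the set on which a nearest $0/1$-vector to $a+b_0$ differs from $c$.
Define $\Delta'_b$ likewise from $a_0+b$.
Then
\begin{equation}\label{eq:flip}
\|a-a_0-\varepsilon\one_{\Delta_a}\|_1\le4d,\qquad\|b-b_0-\varepsilon\one_{\Delta'_b}\|_1\le4d.
\end{equation}
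So $a+b$ is within $10d$ of $c+\varepsilon(\one_{\Delta_a}+\one_{\Delta'_b})$.
On $\Delta_a\cap\Delta'_b$, the latter vector has entries $2$ or $-1$.
Therefore
\begin{equation}\label{eq:cross}
|\Delta_a\cap\Delta'_b|\le12d\qquad\text{for all }a\in A,\ b\in B.
\end{equation}
Moreover, if $a+b$ is aligned, then $\Delta_a\cup\Delta'_b$ contains all but $16d$ elements of the random set
\[
Y=\{v\in F^+:c_v=0\}\cup\{v\in F^-:c_v=1\}.
\]

\textbf{Dividing the coordinates.}
Let $T\subseteq W$ be any fixed set with $|T|\ge q^{3/2}$.
The vector $c$ is constant on at least half of $T$, and each of $F^+$ and $F^-$ is a uniformly random subset of density at least $0.49$.
By Chebyshev's inequality, $|Y\cap T|\ge|T|/5$ fails with probability $\mathcal{O}(q^{-3/2})$.
By our assumption, some layering satisfies this inequality and has an aligned vector $a+b$.
For these $a$ and $b$, the set $\Delta_a\cup\Delta'_b$ covers at least $|T|/6$ elements of $T$.

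Apply this repeatedly to the set of uncovered elements.
We obtain $\mathcal{O}(\log q)$ pairs $(a_j,b_j)$, independent of the layering, whose sets cover all but $q^{3/2}$ elements of $W$.
Let $W_A=\bigcup_j\Delta_{a_j}$ and $W_B=W\setminus W_A$.
By \eqref{eq:cross}, every $\Delta'_b$ meets $W_A$ in $\mathcal{O}(d\log q)$ elements, and every $\Delta_a$ meets $W_B$ in at most $q^{3/2}+\mathcal{O}(d\log q)$ elements.
With \eqref{eq:flip}, we get
\begin{equation}\label{eq:division}
\|(a-a_0)|_{W_B}\|_1\le2q^{3/2},\qquad\|(b-b_0)|_{W_A}\|_1\le2q^{3/2}\qquad\text{for all }a\in A,\ b\in B.
\end{equation}
This statement is symmetric in $A$ and $B$, so we may assume $|W_A|\le L$.

\textbf{Two cases.}
Suppose first that $|W_A|\le L^{2/3}$.
If $U$ misses $W_A$, then $A$ is not wide by \eqref{eq:division}.
The probability that $U$ meets $W_A$ is at most $ML^{-1/3}$.

Suppose now that $|W_A|>L^{2/3}$.
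We have $|(a-a_0)(W)|\le4d$ for all $a\in A$.
With \eqref{eq:division}, this shows that $(a+b)(W_A)$ is always within $\mathcal{O}(q^{3/2})$ of $(a_0+b_0)(W_A)$.
If $a+b$ is aligned, it is also within $\mathcal{O}(M)$ of $|F^+\cap W_A|$.
So alignment forces $|F^+\cap W_A|$ into a fixed interval of length $\mathcal{O}(M)$.
This random variable is hypergeometric with variance $\Omega(L^{2/3})$, and thus takes each value with probability $\mathcal{O}(L^{-1/3})$.

In both cases the event has probability $\mathcal{O}(ML^{-1/3})=\mathcal{O}(q^{-2})$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sharing}
Let $\Phi$ be a monotone circuit for $f$ of size at most $s$.
For some layering, $f^\circ$ has a monotone circuit $\Psi$ of size $\mathcal{O}(d^2\size(\Phi))$ in which every gate has at most $p$ shared indices.
\end{lemma}

\begin{proof}
For a gate $g$ of $\Phi$, let $A_g^\circ$ be the set of $a\in A_g$ such that $\slack(a+b)\le d$ for some $b\in B_g$.
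Define $B_g^\circ$ symmetrically.
If $a\in A_g^\circ$ and $b\in B_g^\circ$ have witnesses $b'$ and $a'$, then by \eqref{eq:rectangle},
\[
\slack(a+b)=\slack(a+b')+\slack(a'+b)-\slack(a'+b')\le2d.
\]
Project $A_g^\circ$ and $B_g^\circ$ to $W_i$, and subtract $m_i\one_{W_i}$ from the first projection.
Unless the sets are empty, they satisfy the hypothesis of Lemma~\ref{lem:region} by Lemma~\ref{lem:cube}.
Let $\mathcal E_{g,i}$ be the event of that lemma, or the empty event if the sets are empty.
The regions are layered independently, so more than $p$ of the events $\mathcal E_{g,1},\dots,\mathcal E_{g,2t}$ occur with probability at most $(2t/q)^p\le s^{-2}$.
Fix a layering for which this happens at no gate.

For each gate $g$ of $\Phi$, compute separately its nonzero homogeneous components, with respect to $\omega$, whose weight is within $d$ of the largest weight in $A_g$.
They can be obtained from the corresponding components of the children with $\mathcal{O}(d^2)$ monotone gates.
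By \eqref{eq:hook} and \eqref{eq:D}, all terms of $f$ have weight at most $D$.
So $f^\circ$, which is nonzero by Lemma~\ref{lem:evaluation} below, is a sum of computed components of the output.
Deleting unused gates gives $\Psi$.

A gate $h$ of $\Psi$ created for the gate $g$ of $\Phi$ has $A_h\subseteq A_g$ and, by induction from the output, $B_h\subseteq B_g$.
Also $A_h+B_h\subseteq\supp f^\circ$.
By Lemma~\ref{lem:cube}, it follows that $A_h\subseteq A_g^\circ$ and $B_h\subseteq B_g^\circ$, and that every element of $A_h+B_h$ gives an aligned vector in every region.
Hence $i\in\Sh(h)$ implies $\mathcal E_{g,i}$.
\end{proof}

\paragraph{Coefficients.}
For property (b), we reduce Theorem~\ref{thm:MV} to a $t\times t$ determinant.
Let
\[
P_a(z)=\sum_{l=0}^{k_a}e_{k_a-l}(x)\,z^l,\qquad
Q_b(z)=\sum_{l=0}^{k_b}e_{k_b-l}(y)\,z^l,\qquad
\mathcal R_{ab}(z)=\frac{P_a(z)\,Q_b(-z)}{\prod_i(z+x_i)\prod_j(z-y_j)}.
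\]

\begin{lemma}\label{lem:residue}
Let $x,y\in\C^n$ with $x_i+y_j\ne0$ for all $i,j$, and let $K_{ab}$ be the sum of the residues of $\mathcal R_{ab}$ over the set $\{y_1,\dots,y_n\}$.
Then
\[
f(x,y)=\pm\prod_{i,j}(x_i+y_j)\cdot\det(K_{ab})_{a,b\in[t]}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that the $x_i$ are distinct and that the $y_j$ are distinct.
Let $V_x=(x_i^h)_{i\in[n],\,0\le h<n}$, define $V_y$ likewise, and let $C=(1/(x_i+y_j))_{i,j}$.
In Theorem~\ref{thm:MV}, factor $V_x$ out of the first $n$ rows and $V_y^\top$ out of the first $n$ columns.
This cancels the denominator and turns the off-diagonal blocks into unit vectors.
What remains is, up to sign, $\prod_{i,j}(x_i+y_j)$ times the minor of $V_x^{-1}CV_y^{-\top}$ with row and column indices $n-1-k_1,\dots,n-1-k_t$.

Let $\Pi(z)=\prod_i(z-x_i)$.
The $j$-th column of $V_x^{-1}C$ lists the coefficients of the interpolating polynomial $(1-\Pi(z)/\Pi(-y_j))/(z+y_j)$.
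Its coefficient of $z^{n-1-k_a}$ is
\[
(-1)^{n+k_a+1}\,\frac{P_a(y_j)}{\prod_i(y_j+x_i)}.
\]
By Lagrange interpolation, the entry of $V_y^{-1}$ in position $(n-1-k_b,j)$ is
\[
(-1)^{k_b}\,\frac{Q_b(-y_j)}{\prod_{j'\ne j}(y_j-y_{j'})}.
\]
Multiplying and summing over $j$ gives $K_{ab}$, up to a sign depending on $a$ and a sign depending on $b$.
\end{proof}

\begin{lemma}\label{lem:evaluation}
For every layering and every pairing $\sigma$, some marking substitution turns $f^\circ$ into a Laurent monomial times a $\sigma$-product.
\end{lemma}

\begin{proof}
For $a\in[t]$ and $\alpha\in[q]$, define the shifts
\[
l_a(\alpha)=(a-1)q+\alpha-1,\qquad l_{\sigma(a)}(\alpha)=w-1-l_a(\alpha).
\]
They all lie in $\{0,\dots,w-1\}$.
Choose a complex number $c_v$ for each variable $v$ such that the polynomial $\prod_v(1+c_vT)$ takes the following values on the following sets of variables:
\[
\begin{array}{ll}
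F_i^+\text{ and }F_i^-\text{ (each)}: & 1+T^{L-M},\\[2pt]
U_i: & \sum_{\alpha=0}^{q+1}T^{\alpha N},\\[2pt]
V_i: & 1+T^M+\sum_{\alpha=1}^qT^{M-\alpha N-1-l_i(\alpha)},\\[2pt]
\text{spare $x$-variables}: & 1-T^w,\\[2pt]
\text{spare $y$-variables}: & 1.
\end{array}
\]
Thus $c_v=0$ for the spare $y$-variables and $c_v\ne0$ otherwise.
Replace $v$ by $c_v\tau^{\omega(v)}$, with an extra factor $u_i$ if $v\in U_i$.
We fix $u\in(\C\setminus\{0\})^{2t}$ and evaluate $f$ as $\tau\to\infty$.
In this proof only, asymptotic notation refers to this limit, with everything else fixed.

The constants have two properties.
First, for each layer, the polynomial $\prod_v(1+vT)$ has no term whose degree is at positive distance less than $N/2$ from zero or from the size of the layer.
Second, for $0\le l\le N/2$, comparing exponents modulo $N$ gives
\begin{equation}\label{eq:read}
e_{M-1-l}(Z_i)=\begin{cases}\tau^{\omega_i(M-1-l)}\,u_i^{\alpha N}&\text{if }l=l_i(\alpha)\text{ for some }\alpha\in[q],\\0&\text{otherwise.}\end{cases}
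\end{equation}

\textbf{The elementary symmetric polynomials.}
Let $X$ and $Y$ be the sets of non-spare $x$- and $y$-variables, and let $\Pi_X$ and $\Pi_Y$ be their products.
Expand $e_{k_a-l}(X)$, for $l\ge0$, according to the number of variables taken from each layer.
The main term takes all layers above $Z_a$ completely, $M-1-l$ variables from $Z_a$, and nothing below.
By the first property, any other nonzero term omits at least $N/2$ variables above $Z_a$ or takes at least $N/2$ variables below it.
Its degree in $\tau$ is then at least $N/2$ less than the sum of the $k_a$ largest weights in $X$.
The same bound holds for all terms if $l\ge N/2$.
The analogous statements hold for $e_{k_b-l}(Y)$ and $Z_{t+b}$.

For $a\in[t]$, let $\chi_a$ be $\tau^{\omega_a(M-1)}/\Pi_X$ times the product of the $x$-variables above $Z_a$.
Define $\chi_{t+b}$ likewise for $Y$.
These are Laurent monomials in $\tau$ and $u$.
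The degree of $\chi_a$ in $\tau$ is minus the total weight of the $x$-variables after the first $k_a$, and similarly for $\chi_{t+b}$.

Let $\zeta^w=1$.
Then $P_a(\zeta)$ is the coefficient of $T^{k_a}$ in $\prod_{v\in X}(1+vT)\cdot(1-T^w)/(1-\zeta T)$, so $P_a(\zeta)=\sum_{l<w}\zeta^le_{k_a-l}(X)$.
With \eqref{eq:read}, we obtain
\begin{align*}
\frac{P_a(\zeta)}{\Pi_X}&=\chi_a\Bigl(\sum_{\alpha=1}^q\bigl(\zeta\tau^{-\omega_a}\bigr)^{l_a(\alpha)}u_a^{\alpha N}+\mathcal{O}(\tau^{-N/2})\Bigr),\\
\frac{Q_b(-\zeta)}{\Pi_Y}&=\chi_{t+b}\Bigl(\sum_{\beta=1}^q\bigl(-\zeta\tau^{-\omega_{t+b}}\bigr)^{l_{t+b}(\beta)}u_{t+b}^{\beta N}+\mathcal{O}(\tau^{-N/2})\Bigr).
\end{align*}

\textbf{The residues.}
The circle $|z|=\tau^{3t+1/2}$ encloses all $y_j$ and the poles coming from the spare $x$-variables, which are the $w$-th roots of unity.
It encloses no other pole of $\mathcal R_{ab}$.
On this circle,
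\[
\frac{P_a(z)}{\prod_i(z+x_i)}=\mathcal{O}\bigl(|\chi_a|\,|z|^{-w}\bigr),\qquad
\frac{Q_b(-z)}{\prod_j(z-y_j)}=\mathcal{O}\bigl(|z|^{k_b-n}\bigr).
\]
The $y$-variables have weight at most $3t$, so $|\chi_{t+b}|=\Omega(\tau^{-3t(n-k_b)})$.
Since $n-k_b\ge L\ge N$, the integral of $\mathcal R_{ab}$ over the circle is $\mathcal{O}(|\chi_a\chi_{t+b}|\tau^{-N/2})$.
Up to this error, $K_{ab}$ is minus the sum of the residues at the $w$-th roots of unity.

By the first property, the residue at $\zeta$ is
\[
\frac{\zeta}{w}\cdot\frac{P_a(\zeta)\,Q_b(-\zeta)}{\Pi_X\Pi_Y}\,\bigl(1+\mathcal{O}(\tau^{-N/2})\bigr).
\]
Summing over $\zeta$ retains the terms for which $1+l_a(\alpha)+l_{t+b}(\beta)$ is divisible by $w$.
By the choice of the shifts, this means $t+b=\sigma(a)$ and $\alpha=\beta$.
Hence
\[
K_{ab}=\chi_a\chi_{t+b}\Bigl(\one[t+b=\sigma(a)]\sum_{\alpha=1}^q\pm\,\tau^{-d(a,\alpha)}(u_au_{\sigma(a)})^{\alpha N}+\mathcal{O}(\tau^{-N/2})\Bigr),
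\]
where $d(a,\alpha)=\omega_al_a(\alpha)+\omega_{\sigma(a)}l_{\sigma(a)}(\alpha)$ lies between $0$ and $6tw$.

\textbf{The determinant.}
The first property also gives $\prod_{i,j}(x_i+y_j)=\pm\Pi_X^n\Pi_Y^w(1+\mathcal{O}(\tau^{-N/2}))$.
By the definition of $D$, the monomial $\Pi_X^n\Pi_Y^w\prod_{i=1}^{2t}\chi_i$ equals $u^\kappa\tau^D$ for some $\kappa\in\Z^{2t}$.
Lemma~\ref{lem:residue} now shows that the value of $f$ is
\[
\pm\,u^\kappa\tau^D\Bigl(\prod_{a=1}^t\sum_{\alpha=1}^q\pm\,\tau^{-d(a,\alpha)}(u_au_{\sigma(a)})^{\alpha N}+\mathcal{O}(\tau^{-N/2})\Bigr).
\]
The value is a polynomial in $\tau$ and $u$, and the estimate holds for every $u\in(\C\setminus\{0\})^{2t}$.
So it determines all coefficients of $\tau^j$ with $j>D-N/2$.
The displayed product contributes only degrees between $D-6t^2w=D-d$ and $D$, and $d<N/2$.
Keeping the terms of degree at least $D-d$ and setting $\tau=1$ proves the lemma.
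\end{proof}

We can now prove the lower bound.
From here on, $n$ again denotes an arbitrary large integer.

\mainthm*
\begin{proof}
Let $q=\lfloor n^{1/22}\rfloor$, and let $\lambda$ and $f$ be as constructed above for this $q$.
The polynomial $f$ uses at most $q^{22}\le n$ variables of each kind and has degree at most $q^{44}$.
Suppose there is a circuit smaller than the claimed bound.
Setting the surplus variables to zero gives a monotone circuit $\Phi$ for $f$ with
\[
\log\size(\Phi)\le\frac{(23\log q)^{3/2}}{(\log\log q)^2}\le0.6\log s.
\]
Lemma~\ref{lem:sharing} gives a layering and a monotone circuit $\Psi$ for $f^\circ$ of size at most $s$ that has property (a) of Theorem~\ref{thm:general}.
By Lemma~\ref{lem:evaluation}, it also has property (b).
This contradicts Theorem~\ref{thm:general}.
\end{proof}

\doublecor*
\begin{proof}
Goulden and Greene~\cite{GG94} and Macdonald~\cite{Macdonald92} proved the following identity.
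If both alphabets are indexed by $\Z$, and $T$ ranges over all semistandard tableaux of shape $\lambda$ with integer entries, then the sum defining the double Schur polynomial equals $s_\lambda(x\,|\,y)$.
Set $x_i=y_i=0$ unless $n<i\le2n$.
Every cell of $\lambda$ has $|j-i|<n$, so only tableaux with entries in $[3n]$ contribute.
Thus the polynomial in Theorem~\ref{thm:main} arises from the double Schur polynomial by setting variables to zero and renaming the others.
\end{proof}

Finally, we verify that the support alone could not have given these bounds.

\supportprop*
\begin{proof}
A skew Schur polynomial has the same support as the product of the $e_k$ over its column lengths $k$.
Indeed, both supports consist of the nonnegative integer vectors whose decreasing rearrangement is dominated by the conjugate of the sorted column lengths; see~\cite{WY17}.
Hence $s_\lambda(x\,|\,y)$ has the same support as
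\[
\sum_{\mu\subseteq\lambda}\ \prod_{j=1}^ne_{\mu'_j}(x)\prod_{i=1}^ne_{\lambda_i-\mu_i}(y).
\]
View $\mu$ as a lattice path across the $n\times n$ square that stays within $\lambda$ or on the upper and left sides of the square.
Each horizontal step contributes one factor in $x$, and each vertical step one factor in $y$, determined by the position of the step.
The sum over all paths takes $\mathcal{O}(n^2)$ monotone gates by dynamic programming.
So do all the elementary symmetric polynomials, by the recurrence $e_k(x_1,\dots,x_j)=e_k(x_1,\dots,x_{j-1})+x_j\,e_{k-1}(x_1,\dots,x_{j-1})$.
\end{proof}

\end{document}
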